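\documentclass[11pt, oneside]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\Ex{{\mathbb E}}
\newcommand\Prob{{\mathbb P}}
\newcommand\bE{{\mathbf E}}
\newcommand\bP{{\mathbf P}}
\newcommand\cL{{\mathcal L}}
\newcommand\cG{{\mathcal G}}
\newcommand\one{{\bf 1}}
\newcommand\eps{\varepsilon}
\newcommand\norm[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Poisson statistics at the edge of Riesz gases\\ at fixed temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
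We consider Riesz gases in $\R^d$, $d\ge2$, with interaction $|x|^{-s}$, $d-2<s<d$, in a regular confining potential. The temperature is fixed and arbitrary, or lies anywhere between that regime and the high temperature regime. We show that near the boundary of the droplet all correlation functions are given, with a vanishing relative error, by the thermal equilibrium measure. It follows that the density has a universal edge profile and that the local statistics at the edge are Poisson. At fixed temperature, and whenever $\beta N$ grows at least like a power of $N$, the farthest particle has Gumbel fluctuations with an explicit centering.

\medskip

\noindent{\bf Keywords: } Riesz gases ; thermal equilibrium measure ; Poisson statistics ; Gumbel distribution

\medskip

\noindent{\bf AMS Subject Classification: } Primary 60G55; Secondary 60G70, 82B21, 35R11
\end{abstract}

\section{Introduction}

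Fix $d\ge2$ and $s\in(d-2,d)$, and put $\alpha=(d-s)/2\in(0,1)$. Let $g(x)=c_{d,s}|x|^{-s}$ be the fundamental solution of $\cL=(-\Delta)^\alpha$. Given a potential $V\colon\R^d\to\R$ and $\beta>0$, the Riesz gas is the system of $N$ particles in $\R^d$ with joint density
\begin{equation}\label{gas}
	\frac1{Z_{\beta,N}}\exp\bigg(-\beta\sum_{i<j}g(x_i-x_j)-\theta\sum_{i=1}^NV(x_i)\bigg),\qquad \theta=\beta N.
\end{equation}
The case $d=2$, $s=1$ describes classical electrons confined to a plane. We write $\rho_N^{(k)}$ for the $k$th correlation function, and $\rho_N=\rho_N^{(1)}$, so that $\int\rho_N=N$.

When $\theta\to\infty$, the empirical distribution converges to the equilibrium measure $\mu_V$, the probability measure which minimizes
\[
	\mathcal E(\mu)=\frac12\iint g(x-y)\,d\mu(x)d\mu(y)+\int V\,d\mu .
\]
Its support $\Sigma$ is called the droplet. For a suitable constant $c_V$, the function $\zeta=V+g*\mu_V-c_V$ is non-negative and vanishes on $\Sigma$. We work with regular potentials (see Section~\ref{sec:assumption}). For these, if $\nu_p$ is the outer normal at $p\in\partial\Sigma$,
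\[
	\mu_V(p-t\nu_p)\sim\kappa(p)\,t^{1-\alpha},\qquad \zeta(p+t\nu_p)\sim\gamma(p)\,t^{1+\alpha}\qquad(t\downarrow0),
\]
with positive continuous functions $\kappa$ and $\gamma$.

The local behavior is well understood at high temperature, where $\theta$ stays bounded. For beta ensembles on the line, Poisson statistics in that regime were obtained by Benaych-Georges and P\'ech\'e \cite{BP} in the Gaussian case, and by Nakano and Trinh \cite{NT} for general potentials. Lambert extended their method to a class of interactions which contains the Riesz kernels.

\begin{theorem}[{\cite{Lambert}}]\label{thm:known}
Let $V$ be continuous with $V(x)/\log|x|\to\infty$ as $|x|\to\infty$, and let $\theta>0$.
\begin{itemize}
\item[\rm(i)] The functional $\mathcal E(\mu)+\theta^{-1}\int\mu\log\mu$ has a unique minimizer $\mu_\theta$, called the thermal equilibrium measure. The function $g*\mu_\theta$ is bounded and continuous, and
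\begin{equation}\label{self-consistent}
	\mu_\theta(x)=Z_\theta^{-1}e^{-\theta(V(x)+g*\mu_\theta(x))},\qquad x\in\R^d.
\end{equation}
\item[\rm(ii)] If $\beta=\theta/N$, the local statistics around a fixed point $E$ converge to a Poisson point process with intensity $\mu_\theta(E)$.
\end{itemize}
\end{theorem}

For power potentials, the same paper shows that the outermost particles form a Poisson point process, again for bounded $\theta$. The regime of statistical mechanics is much colder. At \emph{fixed temperature}, $\beta N^{s/d}$ is a positive constant, so that neighboring particles interact with an energy of order one. In that regime Lebl\'e and Serfaty \cite{LS} proved a large deviation principle for the empirical field, and Peilen and Serfaty \cite{PS} proved local laws and fluctuation estimates in the bulk. As far as we know, neither the density near $\partial\Sigma$ nor the law of the farthest particle has been determined for the gas \eqref{gas} when $\theta\to\infty$. The closest results concern other kernels. Gumbel laws hold for planar determinantal Coulomb gases with radial potentials \cite{Rider,CP}, and for the Tracy--Widom distribution as its parameter tends to zero \cite{AD}. For the Coulomb kernel, Thoma \cite{Thoma} proved the upper bound $\rho_N\le CNe^{-\theta\zeta}$ at fixed temperature.

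In this paper we describe the edge of \eqref{gas} in the range
\begin{equation}\label{regime}
	\theta=\beta N\to\infty,\qquad \sup_N\beta N^{s/d}<\infty,
\end{equation}
which contains every fixed temperature. The width of the edge layer is of order $\ell$, where
\[
	\ell=\theta^{-1/(1+\alpha)},\qquad \ell_p=(\theta\gamma(p))^{-1/(1+\alpha)}.
\]
We also put $D(x)=\dist(x,\partial\Sigma)\wedge1$ and $t_\pm=\max\{\pm t,0\}$. We will see that the equation
\begin{equation}\label{profile}
	\Big(-\frac{d^2}{dt^2}\Big)^{\alpha}u=\frac{\Gamma(2+\alpha)}{\Gamma(2-\alpha)}\,t_-^{1-\alpha}-e^{u-t_+^{1+\alpha}},\qquad t\in\R,
\end{equation}
has exactly one continuous solution $u_\alpha$ for which $u_\alpha(t)-(1-\alpha)\log(1+|t|)$ is bounded. Set $\varrho_\alpha(t)=\exp(u_\alpha(t)-t_+^{1+\alpha})$. We prove two theorems.

\begin{theorem}\label{thm:correlations}
Let $V$ be regular and assume \eqref{regime}.
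\begin{itemize}
\item[\rm(i)] For each $k$ and all large $N$, the ratio
\[
	\rho_N^{(k)}(y_1,\dots,y_k)\Big/\Big(e^{-\beta\sum_{i<j}g(y_i-y_j)}\prod_{j=1}^kN\mu_\theta(y_j)\Big)
\]
lies between two positive constants, uniformly in $N$ and in distinct $y_1,\dots,y_k\in\R^d$. It tends to $1$ when $N\to\infty$ and $\max_jD(y_j)\to0$.

\item[\rm(ii)] Uniformly in $p\in\partial\Sigma$ and locally uniformly in $t\in\R$,
\[
	\beta\ell_p^{2\alpha}\rho_N(p+t\ell_p\nu_p)\to\varrho_\alpha(t).
\]

\item[\rm(iii)] If $x=p+t\nu_p$ with $t\to0$ and $t/\ell\to+\infty$, then
\[
	\rho_N(x)=(1+o(1))\,e^{(1-\alpha)\pi\cot\pi\alpha}\,N\kappa(p)\,t^{1-\alpha}e^{-\theta\zeta(x)}.
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:Poisson}
Let $V$ be regular and assume \eqref{regime}.
\begin{itemize}
\item[\rm(i)] Fix $p\in\partial\Sigma$ and $t\in\R$. Let $E_N=p+t\ell_p\nu_p$ and $r_N=(\beta\ell_p^{2\alpha})^{1/d}$. Then $\sum_i\delta_{(x_i-E_N)/r_N}$ converges weakly to a homogeneous Poisson point process on $\R^d$ with intensity $\varrho_\alpha(t)$.

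\item[\rm(ii)] Assume also that $\theta\ge N^c$ for some $c>0$ and all large $N$, as is the case at fixed temperature. Let $\gamma_*=\min_{\partial\Sigma}\gamma$, and let $u_N$ be the largest solution of
\begin{equation}\label{centering}
	\frac{A_\alpha}\beta\Big(\frac u{\theta\gamma_*}\Big)^{\frac{1-2\alpha}{1+\alpha}}\int_{\partial\Sigma}e^{-u\gamma(p)/\gamma_*}dp=1,
	\qquad A_\alpha=\frac{\Gamma(1+\alpha)}{\Gamma(2-\alpha)}e^{(1-\alpha)\pi\cot\pi\alpha}.
\end{equation}
Then the points $\theta\gamma_*\dist(x_i,\Sigma)^{1+\alpha}-u_N$ converge weakly to a Poisson point process on $\R$ with intensity $e^{-u}du$, and for every $u\in\R$,
\[
	\Prob\Big(\theta\gamma_*\max_i\dist(x_i,\Sigma)^{1+\alpha}-u_N\le u\Big)\to\exp(-e^{-u}).
\]
\end{itemize}
\end{theorem}

\begin{remark}
No thermodynamic quantity of the bulk enters these formulas, and no absence of phase transitions is assumed. As an example, take planar electrons in a harmonic trap, $g(x)=1/(2\pi|x|)$ and $V(x)=3|x|^2/16$. Then $\mu_V=\frac3{2\pi}(1-|x|^2)_+^{1/2}$, $\gamma=\sqrt2/\pi$ and $A_{1/2}=1$. Hence at every fixed temperature
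\[
	\frac{\sqrt2}\pi\,\beta N\Big(\max_i|x_i|-1\Big)_+^{3/2}-\log\frac{2\pi}\beta
\]
converges in law to the standard Gumbel distribution.
\end{remark}

Our starting point is the idea of \cite{NT}, which builds on \cite{BP}. A correlation function equals a ratio of partition functions times an exponential moment of the potential created by the other particles. Poisson statistics follow from a uniform bound on this expression, the Wegner estimate, and from its pointwise limit, which is identified through \eqref{self-consistent}. In \cite{NT,Lambert} that limit comes from a law of large numbers. In \cite{PPT}, which treats the planar Coulomb gas for moderately large $\theta$, it comes from concentration estimates. At fixed temperature such global estimates are too coarse, and we replace them by two differential inequalities for the exponential moments themselves. Our Wegner estimate adapts to $\cL$ the mean value inequalities which Thoma \cite{Thoma-overcrowding,Thoma} developed for the Laplacian. Related bounds on the Coulomb potential appear in \cite{CH}.

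Section~2 collects the potential theory which we need. Section~3 gives the asymptotics of $\mu_\theta$. We prove Theorem~\ref{thm:correlations} in Section~4 and Theorem~\ref{thm:Poisson} in Section~5. Throughout, $N$ and $\theta$ are large. The positive constants $c,C$ depend only on $d,s,V$ and the supremum in \eqref{regime}, unless a subscript shows otherwise.

\section{Potential theory}

\subsection{Assumption on the potential}\label{sec:assumption}

We call $V$ \emph{regular} if the following three conditions hold.
\begin{itemize}
\item[(V1)] $V$ is smooth, and $V(x)/\log|x|\to\infty$ as $|x|\to\infty$.
\item[(V2)] $\Sigma$ is the closure of a bounded open set with $C^2$ boundary. The measure $\mu_V$ has a density, and $\mu_V/D^{1-\alpha}$ extends to a positive continuous function on $\Sigma$. Its boundary value is denoted by $\kappa$.
\item[(V3)] $\zeta>0$ outside $\Sigma$. For some $\eps_0>0$ and some positive continuous $\gamma$, we have $\zeta(p+t\nu_p)=\gamma(p)t^{1+\alpha}+O(t^{1+\alpha+\eps_0})$ as $t\downarrow0$, uniformly in $p\in\partial\Sigma$.
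\end{itemize}
The droplet need not be convex or connected. The exponents are those of a regular free boundary point in the obstacle problem for $\cL$ \cite{CSS}. The conditions hold when $V$ is a positive multiple of $|x|^2$. In that case $\mu_V$ is proportional to $(R^2-|x|^2)_+^{1-\alpha}$ for some $R$, and outside the droplet
\[
	\zeta(x)=C\int_R^{|x|}b\int_0^{|x|^2/b^2-1}u^{\alpha-1}(1+u)^{-d/2}\,du\,db .
\]
Conditions (V1) and (V3) imply that
\begin{equation}\label{zeta-lower}
	\zeta(x)\ge c\,D(x)^{1+\alpha}\log(2+|x|),\qquad x\notin\Sigma.
\end{equation}

\begin{lemma}\label{lem:ratio}
On $\partial\Sigma$, we have $\kappa/\gamma=\Gamma(2+\alpha)/\Gamma(2-\alpha)$.
\end{lemma}
\begin{proof}
Let $V_0\in C_c^\infty$ agree with $V-c_V$ near $\Sigma$. Put $f_\eps(y)=\eps^{-1-\alpha}(V_0+g*\mu_V)(p+\eps y)$ and $t=y\cdot\nu_p$. Then $|f_\eps|\le C|y|^{1+\alpha}$, and $f_\eps\to\gamma(p)t_+^{1+\alpha}$ as $\eps\to0$. Since $\cL V_0$ is Lipschitz,
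\[
	\cL f_\eps(y)=\eps^{\alpha-1}\mu_V(p+\eps y)+\mathrm{const}+O(\eps^\alpha|y|).
\]
The first term is at most $C|y|^{1-\alpha}$ and tends to $\kappa(p)t_-^{1-\alpha}$. Test against Schwartz functions whose Fourier transforms vanish near the origin. For $\xi\in\R\setminus\{0\}$ this gives
\[
	\gamma(p)\Gamma(2+\alpha)|\xi|^{2\alpha}(i\xi)^{-2-\alpha}=\kappa(p)\Gamma(2-\alpha)(-i\xi)^{\alpha-2}.
\]
The claim follows because $|\xi|^{2\alpha}=(i\xi)^\alpha(-i\xi)^\alpha$.
\end{proof}

\subsection{Mean value formula}

We use the classical formulas of M.~Riesz for balls, which can be found in \cite{Landkof,BGR}. Let
\[
	P_r(y)=c\,r^{2\alpha}|y|^{-d}(|y|^2-r^2)^{-\alpha}\one_{\{|y|>r\}}
\]
be the density of the exit point from $B(0,r)$ of the stable process with generator $-\cL$ started at $0$. Let $G_r=g-g*P_r$. Then $G_r(x)=r^{-s}G_1(x/r)$ vanishes outside $B(0,r)$ and is positive inside. Moreover, $\int G_r=cr^{2\alpha}$, $G_r\ge cr^{-s}$ on $B(0,r/2)$, and $g*P_r\le Cr^{-s}$. The Fourier transform of $G_r$ is $|\xi|^{-2\alpha}(1-\widehat P_r)\ge0$.

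A function $u$ is called \emph{admissible} if it is continuous, grows at most logarithmically, and the distribution $\cL u$ is a continuous function. Since $\cL G_r=\delta_0-P_r$, an admissible function satisfies
\begin{equation}\label{mean-value}
	u-P_r*u=G_r*\cL u .
\end{equation}
Letting $r\to0$ shows that $\cL u\ge0$ at any point of global maximum. We will use the barrier
\[
	\phi_{x_0,\lambda}(x)=2\log\big(1+|x-x_0|^2/\lambda^2\big).
\]
It satisfies $|\cL\phi_{x_0,\lambda}|\le C\lambda^{-2\alpha}$, and $\phi_{x_0,\lambda}(x)>\log(2+|x-x_0|/\lambda)>1$ outside $B(x_0,\lambda)$.

\begin{lemma}\label{lem:max}
Let $v$ be bounded and admissible. Assume that $\cL v\le-av$ in $B=B(x,r)$ for a positive function $a$. Then
\[
	{\rm(a)}\quad v(x)\le P_r*v_+(x),\qquad\qquad
	{\rm(b)}\quad v(x)\le\frac{C\norm v_\infty}{r^{2\alpha}\inf_Ba}.
\]
\end{lemma}
\begin{proof}
(a) Let $H\ge0$ be the continuous function which equals $v_+$ outside $B$ and satisfies $\cL H=0$ in $B$. Then $H(x)=P_r*v_+(x)$. Suppose that $v-H$ has a positive maximum, necessarily at some $x_1\in B$. Then $\cL v\le0$ near $x_1$, so $(v-H)(x_1)\le P_t*(v-H)(x_1)$ for small $t$. This is impossible, because $P_t(\cdot-x_1)$ charges the complement of $B$.

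(b) Assume that $v(x)>0$. The function $v-2\norm v_\infty\phi_{x,r}$ attains its maximum at some $x_1\in B$. There $v(x_1)\ge v(x)$ and $a(x_1)v(x_1)\le-\cL v(x_1)\le C\norm v_\infty r^{-2\alpha}$.
\end{proof}

\subsection{A walk outside the droplet}

To carry estimates from $\Sigma$ to its complement, we use the walk on spheres for stable processes (see \cite{KOS}), modified so that it cannot escape to infinity.

Fix $R$ with $\Sigma\subset B(0,R-2)$, and let $B_0=B(0,R)$. Let $\omega$ be the probability measure on $B_0$ with density proportional to $(R^2-|y|^2)^{-\alpha}$. Then $g*\omega\le c_0$ for a constant $c_0$, with equality on $B_0$. For $|x|>2R$, let $\omega_x$ be the balayage of $\delta_x$ onto $B_0$. It has density $c(|x|^2-R^2)^\alpha(R^2-|y|^2)^{-\alpha}|x-y|^{-d}$ and mass $|\omega_x|\le1$. It satisfies $g*\omega_x\le g(x-\cdot)$, with equality on $B_0$.

For $x\notin\Sigma$ define the probability measure
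\[
	\Pi_x=\begin{cases}
		P_{D(x)/2}(y-x)\,dy,&|x|\le2R,\\
		\omega_x+(1-|\omega_x|)\,\omega,&|x|>2R.
	\end{cases}
\]
In both cases
\begin{equation}\label{one-step}
	g(x-\cdot)=g*\Pi_x+Q_x-c_x,\qquad c_x\ge0,\quad Q_x\ge0,\quad Q_x=0\text{ on }\Sigma.
\end{equation}
In the first case $c_x=0$ and $Q_x=G_{D(x)/2}(\cdot-x)$. In the second case $c_x=(1-|\omega_x|)c_0$ and $Q_x\le(g(x-\cdot)+c_0)\one_{B_0^c}$.

Let $(Y_j)$ be the Markov chain with kernel $\Pi$, stopped at the time $T$ of its first visit to $\Sigma$. We write $\bP_x$ and $\bE_x$ when $Y_0=x$. Finally, put
\[
	m(x)=(\ell+D(x))^{1-\alpha},\qquad\text{so that}\quad\theta m\ge\ell^{-2\alpha}.
\]

\begin{lemma}\label{lem:walk}
The following hold for $x\notin\Sigma$.
\begin{itemize}
\item[\rm(i)] $\bP_x(T>j)\le Ce^{-cj}$, and $\bE_x\big[\max_{j\le T}|\log(D(Y_j)/D(x))|^2\big]\le C$.
\item[\rm(ii)] If $x\to p\in\partial\Sigma$, then $Y_T\to p$ in probability, and $D(Y_T)/D(x)$ converges in law to a positive variable $\xi$ with $\Ex[\log\xi]=\pi\cot\pi\alpha$.
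\item[\rm(iii)] The function $S(x)=\bE_x\big[\sum_{j<T}\theta\int Q_{Y_j}\,m\,e^{-\theta\zeta}\big]$ is bounded by $C$. It tends to $0$ when $D(x)/\ell\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $|x|\le2R$, then $\Sigma$ contains a ball of radius $cD(x)$ within distance $CD(x)$ of $x$. Hence $\Pi_x(\Sigma)\ge c$. If $|x|>2R$, the next point lies in $B_0$. This proves the first bound.

The set $\{D<\eps\}$ meets a ball of radius $t$ in a volume at most $C\eps t^{d-1}$. Summing over dyadic $t\ge D(x)/2$ when $|x|\le 2R$, and using $\Pi_x\le C\omega$ otherwise, we get $\Pi_x(D<D(x)/K)\le C/K$ for $K\ge4$. Also $\Pi_x(D>KD(x))\le CK^{-2\alpha}$. Thus the increments of $\log D(Y_j)$ have bounded conditional second moments. The $L^2$ norm of the maximum is therefore at most $C\sum_j\bP_x(T>j)^{1/2}\le C$.

(ii) While $|Y_j|\le2R$, we may write $Y_{j+1}=Y_j+\frac12D(Y_j)Z_j$, where the $Z_j$ are independent with density $P_1$. Under the map $y\mapsto(y-x)/D(x)$, the droplet converges locally to a half-space at distance one from the origin. By induction on $j$, the rescaled walk converges almost surely to the corresponding walk for this half-space. The latter never lands on the boundary and stops after finitely many steps.

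By the strong Markov property, its endpoint is the point at which the stable process enters the half-space. The depth $\xi$ of that point is the overshoot of a one-dimensional symmetric $2\alpha$-stable process over the level one. It has density $\pi^{-1}\sin(\pi\alpha)\,u^{-\alpha}(1+u)^{-1}$ on $(0,\infty)$ \cite{Ray}. Hence $\Ex[\xi^q]=\sin\pi\alpha/\sin\pi(\alpha-q)$ for small $q$, and we differentiate at $q=0$.

(iii) Let $|x|\le2R$ and $D(x)=t\ell$. By \eqref{zeta-lower},
\[
	\theta\int Q_x\,m\,e^{-\theta\zeta}\le Ct^{2\alpha}(1+t)^{1-\alpha}e^{-ct^{1+\alpha}}.
\]
For $|x|>2R$ the left side is at most $C\theta e^{-c\theta}$. In both cases it is at most $C(1\wedge\ell/D(x))$. Therefore $S(x)\le C\bE_x[T\max_{j\le T}(1\wedge\ell/D(Y_j))]$, and we apply (i) and the Cauchy--Schwarz inequality.
\end{proof}

\section{Thermal equilibrium measures}

This section is deterministic, and its only parameter is $\theta\to\infty$. For the Coulomb kernel, the convergence of $\mu_\theta$ to $\mu_V$ was studied with comparison arguments by Armstrong and Serfaty \cite{AS}. Here we need relative asymptotics up to and beyond the boundary.

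By \eqref{self-consistent} we can write
\[
	\mu_\theta=e^{w-\theta\zeta},\qquad w=\mathrm{const}+\theta g*(\mu_V-\mu_\theta).
\]
The function $w$ is bounded and admissible, and $\cL w=\theta(\mu_V-\mu_\theta)$. Since $\mu_V-\mu_\theta$ has mass zero, iterating \eqref{one-step} gives
\begin{equation}\label{w-outside}
	w(x)=\bE_x[w(Y_T)]-\bE_x\Big[\sum_{j<T}\theta\int Q_{Y_j}\mu_\theta\Big],\qquad x\notin\Sigma.
\end{equation}
We estimate $w$ in $\Sigma$ by touching it with barriers, and then use \eqref{w-outside} outside $\Sigma$.

\subsection{Uniform estimates}

\begin{proposition}\label{prop:uniform}
We have $|w-\log m|\le C$ on $\R^d$.
\end{proposition}
\begin{proof}
For $K\ge1$, let $m_K=(K\ell+D)^{1-\alpha}$. By Lemma~\ref{lem:walk}(i),
\begin{equation}\label{mK}
	\bE_x\big[|\log m_K(Y_T)-\log m_K(x)|\big]\le C,
\end{equation}
with $C$ independent of $K$.

\emph{Upper bound.} Let $x_0$ maximize $w-\log m$ on $\Sigma$. By \eqref{w-outside} and \eqref{mK},
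\[
	w(x)-w(x_0)\le\log\frac{m(x)}{m(x_0)}+C,\qquad x\in\R^d.
\]
It therefore suffices to bound $w(x_0)-\log m(x_0)$. Put $\lambda=(\ell+D(x_0))/2$. The right side above is at most $C+\log(1+|x-x_0|/\lambda)$. So for a large constant $\Lambda$, the function $w-\Lambda\phi_{x_0,\lambda}$ attains its maximum at some $x_1\in B(x_0,\lambda)$. There $w(x_1)\ge w(x_0)$ and
\[
	\theta\mu_\theta(x_1)\le\theta\mu_V(x_1)+C\lambda^{-2\alpha}\le C\theta m(x_0).
\]
Since $\dist(x_1,\Sigma)\le\ell$, we have $\theta\zeta(x_1)\le C$. Thus $w(x_0)\le\log m(x_0)+C$.

\emph{Lower bound.} Let $x_0$ minimize $w-\log m_K$ on $\Sigma$, where $K$ is a large constant. By the upper bound and Lemma~\ref{lem:walk}(iii), the last term of \eqref{w-outside} is bounded. Hence for all $x$,
\[
	w(x)-w(x_0)\ge\log\frac{m_K(x)}{m_K(x_0)}-C\ge-\Lambda,\qquad\Lambda=C+\log\Big(1+\frac{D(x_0)}{K\ell}\Big),
\]
with $C$ independent of $K$. It suffices to bound $w(x_0)-\log m_K(x_0)$ from below. We will use that for $x\in\Sigma$ with $D(x)\ge c\lambda$,
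\begin{equation}\label{deep}
	\theta\mu_V(x)\ge c(\lambda/\ell)^{1+\alpha}\lambda^{-2\alpha}.
\end{equation}

Suppose first that $D(x_0)\ge K\ell$, and put $\lambda=D(x_0)/2$. The function $w+\Lambda\phi_{x_0,\lambda}$ attains its minimum at some $x_1\in B(x_0,\lambda)$. There $w(x_1)\le w(x_0)$ and $\theta\mu_\theta(x_1)\ge\theta\mu_V(x_1)-C\Lambda\lambda^{-2\alpha}$. If $K$ is large, \eqref{deep} gives $e^{w(x_0)}\ge\mu_V(x_1)/2\ge c\,m_K(x_0)$.

Suppose next that $D(x_0)<K\ell$, so that $\Lambda\le C$, and put $\lambda=K\ell$. Choose a ball $B'\subset\Sigma\cap B(x_0,\lambda)$ of radius $c\lambda$ on which $D\ge c\lambda$. Let $0\le\chi\le1$ be a fixed smooth bump function, rescaled to have support in $B'$. Then $|\cL\chi|\le C\lambda^{-2\alpha}$, and $\cL\chi\le-c\lambda^{-2\alpha}$ on $B(x_0,\lambda)\setminus B'$. The function $w+\Lambda\phi_{x_0,\lambda}-C_1\chi$ attains its minimum at some $x_1\in B(x_0,\lambda)$. There $w(x_1)\le w(x_0)+C_1$ and
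\[
	\theta\mu_\theta(x_1)\ge\theta\mu_V(x_1)-C\lambda^{-2\alpha}-C_1\cL\chi(x_1).
\]
Choose $C_1$, independently of $K$, so that the right side is at least $\lambda^{-2\alpha}$ when $x_1\notin B'$. Then use \eqref{deep} to choose $K$ so that the same holds when $x_1\in B'$. We obtain $e^{w(x_0)+C_1}\ge\lambda^{-2\alpha}/\theta\ge c_Km_K(x_0)$.
\end{proof}

\subsection{Asymptotics near the boundary}

\begin{proposition}\label{prop:asymptotics}
As $\theta\to\infty$, the following hold.
\begin{itemize}
\item[\rm(i)] If $x\in\Sigma$ and $D(x)/\ell\to\infty$, then $\mu_\theta(x)/\mu_V(x)\to1$.
\item[\rm(ii)] If $x=p+t\nu_p$ with $t\to0$ and $t/\ell\to+\infty$, then
\[
	\mu_\theta(x)=(1+o(1))\,e^{(1-\alpha)\pi\cot\pi\alpha}\kappa(p)\,t^{1-\alpha}e^{-\theta\zeta(x)}.
\]
\item[\rm(iii)] The solution $u_\alpha$ of \eqref{profile} exists and is unique. Uniformly in $p\in\partial\Sigma$ and locally uniformly in $y\in\R^d$,
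\[
	\theta\ell_p^{2\alpha}\mu_\theta(p+\ell_py)\to\varrho_\alpha(y\cdot\nu_p).
\]
\end{itemize}
\end{proposition}
\begin{proof}
(i) Fix $\eps\in(0,1/2)$. Put $\lambda=\eps D(x)$ and $\Lambda=C\log(2+D(x)/\ell)$. By Proposition~\ref{prop:uniform}, $|w-w(x)|<\Lambda\phi_{x,\lambda}$ outside $B=B(x,\lambda)$. Considering the maximum of $w-\Lambda\phi_{x,\lambda}$ and the minimum of $w+\Lambda\phi_{x,\lambda}$, we get
\[
	\inf_B\mu_V-C\Lambda\theta^{-1}\lambda^{-2\alpha}\le\mu_\theta(x)\le\sup_B\mu_V+C\Lambda\theta^{-1}\lambda^{-2\alpha}.
\]
The error term is $o(\mu_V(x))$ by \eqref{deep}. Now let $\eps\to0$ and use (V2).

(ii) We may assume that $p$ converges. The last term of \eqref{w-outside} tends to zero by Lemma~\ref{lem:walk}(iii). By Proposition~\ref{prop:uniform} and Lemma~\ref{lem:walk}(i), the variable $w(Y_T)-\log(\kappa(p)t^{1-\alpha})$ is bounded in $L^2$. By part (i) and Lemma~\ref{lem:walk}(ii), it converges in law to $(1-\alpha)\log\xi$. Its mean therefore tends to $(1-\alpha)\pi\cot\pi\alpha$.

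(iii) Again assume that $p$ converges, and let $t$ be the coordinate of $y$ along the limiting normal. Put $u_\theta(y)=w(p+\ell_py)+\log(\theta\ell_p^{2\alpha})$. By Proposition~\ref{prop:uniform}, $|u_\theta|\le C\log(2+|y|)$, and $\cL u_\theta$ is locally bounded uniformly in $\theta$. For fixed $r$ the functions $P_r*u_\theta$ are locally equicontinuous. By \eqref{mean-value}, they differ from $u_\theta$ by $O(r^{2\alpha})$ on compact sets. Hence $(u_\theta)$ is precompact for locally uniform convergence.

By Lemma~\ref{lem:ratio}, every limit $u$ solves \eqref{profile} on $\R^d$, with $\cL u$ on the left side. By Proposition~\ref{prop:uniform}, $u-(1-\alpha)\log(1+|t|)$ is bounded.

Let $v$ be the difference of two such solutions. It is bounded, and $\cL v=-av$, where $a>0$ everywhere and $a\ge c|t|^{1-\alpha}$ for $t<0$. Lemma~\ref{lem:max}(b) gives $v\le C|t|^{-1-\alpha}$ for $t<0$. Lemma~\ref{lem:max}(a) with $r\to\infty$ then gives $v\le\frac12\sup v_+$. So $v\le0$, and by symmetry $v=0$.

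The solution on $\R^d$ is thus unique. In particular, it is invariant under tangential translations and depends only on $t$. On such functions $\cL$ acts as $(-d^2/dt^2)^\alpha$, and all claims follow.
\end{proof}

\section{Correlation functions}

In this section we compare the gas with the density $n=N\mu_\theta$. Here is the plan, in heuristic form. Let $h$ be $\beta$ times the potential of the particles minus that of $n$. As in \cite{NT}, the ratio $W=\rho_N/n$ is proportional to an expectation of $e^{-h(x)}$. Near $\partial\Sigma$ the density is small, so a single particle has little effect on $h$. Applying $\cL$ and using convexity then suggests
\[
	\cL W\le\theta\mu_\theta(W-W^2),
\]
which forces $W\le1$. For the opposite bound we consider $M(x)=\Ex[e^{(h(x)-h(y))/2}]$. Removing a particle at $x$ and inserting one at $y$ suggests
\[
	\cL M\le\tfrac12\theta\mu_\theta\big(W(y)^{1/2}-M\big).
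\]
Since $M(y)=1$, this forces $W(y)\ge1$. In the bulk these arguments lose constant factors, but the maximum principle shows that the loss is not felt at the edge. The ratio of partition functions never has to be computed.

\subsection{Adding one particle}

Let $N'\ge1$, and let $\sigma$ be a finite, possibly empty, sum of positive point masses with $N'+\sigma(\R^d)\le N+1$. Consider the gas \eqref{gas} with $N'$ particles and with $\theta V$ replaced by $\theta V+\beta g*\sigma$. The values of $\beta$ and $\theta$ are unchanged. We denote the class of all these gases by $\cG_N$.

For a gas in $\cG_N$, let $\Ex$ be its expectation, and let $\Ex'$ be the expectation with $N'-1$ particles and the same $\sigma$. Under either law, put
\[
	X=\sum_i\delta_{x_i},\qquad h=\beta g*(X-n).
\]
By \eqref{self-consistent}, $e^{-\theta V}$ is proportional to $ne^{\beta g*n}$. Singling out one particle gives, for $f\ge0$,
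\begin{equation}\label{cavity}
	\Ex\Big[\sum_if(x_i,X-\delta_{x_i})\Big]=z\int n(x)e^{-\beta g*\sigma(x)}\,\Ex'\big[f(x,X)e^{-h(x)}\big]dx.
\end{equation}
Here $z$ is a constant multiple of the ratio of the two partition functions. Define
\[
	U(x)=z\,\Ex'[e^{-h(x)}],\qquad W(x)=U(x)e^{-\beta g*\sigma(x)}.
\]
These functions are continuous and bounded, and the one-point function of the gas is $nW$.

Let $\Ex^x$ be the expectation $\Ex'$ tilted by $e^{-h(x)}$. It corresponds to the parameters $(N'-1,\sigma+\delta_x)$, and it describes the other particles given a particle at $x$. By successive conditioning,
\begin{equation}\label{product}
	\rho_N^{(k)}(y_1,\dots,y_k)=\prod_{j=1}^kn(y_j)W_j(y_j)=e^{-\beta\sum_{i<j}g(y_i-y_j)}\prod_{j=1}^kn(y_j)U_j(y_j),
\end{equation}
where $W_j$ and $U_j$ belong to the parameters $(N-j+1,\sum_{i<j}\delta_{y_i})$.

The function $h_\sigma=h+\beta g*\sigma$ satisfies $h_\sigma\ge P_r*h_\sigma+\beta G_r*(X-n)$. Jensen's inequality therefore gives
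\begin{equation}\label{submean}
	W(x)\,\Ex^x\big[e^{\beta G_r*(X-n)(x)}\big]\le P_r*W(x),\qquad x\in\R^d,\ r>0.
\end{equation}
We also record three consequences of \eqref{regime}:
\begin{equation}\label{scales}
	\beta\theta^{s/(2\alpha)}\le C,\qquad\theta\le CN^{2\alpha/d},\qquad N^{1/d}\ell\to\infty.
\end{equation}

\subsection{Wegner estimate}

\begin{proposition}\label{prop:Wegner}
Every gas in $\cG_N$ satisfies $W\le C$ on $\R^d$. Consequently, for all $k$, its $k$th correlation function is at most $C^k\prod_jn(y_j)$.
\end{proposition}
\begin{proof}
Let $A=\sup W<\infty$.

\emph{Step 1: reduction to the droplet.} Under $\Ex'$, the measure $X+\sigma-n$ has non-positive mass. So \eqref{one-step} gives $h_\sigma(x)\ge\int h_\sigma\,d\Pi_x-\theta\int Q_x\mu_\theta$ for $x\notin\Sigma$. By H\"older's inequality,
\[
	\log W(x)\le\int\log W\,d\Pi_x+\theta\int Q_x\mu_\theta.
\]
We can iterate this because $\log W$ is bounded above. With Proposition~\ref{prop:uniform} we get
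\begin{equation}\label{W-outside}
	\log W(x)\le\bE_x[\log W(Y_T)]+CS(x),\qquad x\notin\Sigma.
\end{equation}
In particular, $A\le C\sup_\Sigma W$.

\emph{Step 2: local averages.} Let $K\ge1$ and $\dist(x,\Sigma)\le K\ell$. Put
\[
	r=r(x)=(\theta m(x))^{-1/(2\alpha)}\le\ell,\qquad B=B(x,r).
\]
On $B(x,5r)$ we have $c_Km(x)\le\mu_\theta\le Cm(x)$. Hence at each point of $B$,
\[
	\beta G_{4r}*(X-n)\ge c\beta r^{-s}X(B)-C.
\]
Integrate \eqref{submean}, with radius $4r$, against $n\one_B$. By \eqref{cavity},
\[
	\Ex\big[X(B)e^{c\beta r^{-s}(X(B)-1)}\big]\le CA\,n(B).
\]
Here $\beta r^{-s}\le C$ by \eqref{scales}, and $\beta r^{-s}n(B)\ge c_K$ by the choice of $r$. By Jensen's inequality, the number $a=\Ex[X(B)]/n(B)$ satisfies $ae^{c_Ka}\le CA$. The average of $W$ over $B$ is therefore at most $C_K\log(2+A)$.

\emph{Step 3: pointwise bound.} Let $x\in\Sigma$ and $r=r(x)$. By \eqref{submean}, $W(x)\le CP_t*W(x)$ for $t\in[r,2r]$. Averaging over $t$ gives
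\[
	W(x)\le C\int\frac{r^{2\alpha}}{(r+|y|)^{d+2\alpha}}W(x+y)\,dy.
\]
The ball $B(x,Kr)$ is covered by $C_K$ of the balls from Step~2, whose radii are comparable to $r$ up to a factor $C_K$. Thus
\[
	W(x)\le C_K\log(2+A)+CK^{-2\alpha}A,
\]
with $C$ independent of $K$. Taking $K$ large and using Step~1, we get $A\le C$. The bound on the correlation functions follows by successive conditioning.
\end{proof}

\subsection{Sharp upper bound}

We call $(y_N)$ an \emph{edge sequence} if $D(y_N)\to0$. In the statements below, the gas in $\cG_N$ may be chosen arbitrarily for each $N$, and $N$ may run along a subsequence.

\begin{proposition}\label{prop:upper}
For every edge sequence, $\limsup W(y_N)\le1$.
\end{proposition}
\begin{proof}
Let
\[
	A=\lim_{\tau\downarrow0}\ \limsup_{N\to\infty}\ \sup_{\cG_N}\ \sup_{D(x)\le\tau}W(x),
\]
and suppose that $A>1$. Along a subsequence, choose gases and an edge sequence with $W(y_N)\to A$. If $\dist(y_N,\Sigma)/\ell\to\infty$, then \eqref{W-outside}, Lemma~\ref{lem:walk} and the bound $W\le C$ produce another such sequence inside $\Sigma$. We may therefore assume that $\dist(y_N,\Sigma)=O(\ell)$.

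\emph{Step 1: rescaling.} Put $r=(\theta\mu_\theta(y_N))^{-1/(2\alpha)}=O(\ell)$. We use coordinates centered at $y_N$ with unit length $r$. Let $W^{(2)}$ be the two-point function divided by $n\otimes n$. By Propositions~\ref{prop:asymptotics} and~\ref{prop:Wegner}, we can pass to a subsequence along which
\begin{itemize}
\item $\mu_\theta/\mu_\theta(y_N)$ converges locally uniformly to a positive continuous function $q$;
\item $W$ and $W^{(2)}$ converge weakly-$*$ in $L^\infty$ to functions $W_\infty$ and $W_\infty^{(2)}$.
\end{itemize}
By the definition of $A$, we have $0\le W_\infty\le A$.

For $f\in C_c(\R^d)$, the variance of $\sum_if((x_i-y_N)/r)/(r^dn(x_i))$ equals, in the new coordinates,
\[
	\iint f(x)\overline{f(y)}\big(W^{(2)}(x,y)-W(x)W(y)\big)dxdy+O\Big(\frac1{r^dn(y_N)}\Big).
\]
By \eqref{scales}, $1/(r^dn(y_N))=\beta r^{-s}\le C\mu_\theta(y_N)^{s/(2\alpha)}\to0$. Hence $W_\infty^{(2)}-W_\infty\otimes W_\infty$ is a positive semi-definite kernel.

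\emph{Step 2: the differential inequality.} Apply $e^a\ge1+a$ in \eqref{submean} with radius $tr$, and pass to the limit. For every $t>0$ and almost every $x$,
\begin{equation}\label{limit-submean}
	W_\infty(x)-P_t*W_\infty(x)\le\int G_t(x-y)q(y)\big(W_\infty(x)-W_\infty^{(2)}(x,y)\big)dy.
\end{equation}
Let $\chi\in C_c^\infty$ be real, $f=\chi\sqrt q$ and $\bar G_t=G_t/\int G_t$. Since $G_t$ has a non-negative Fourier transform, Step~1 gives
\[
	\iint f(x)f(y)\bar G_t(x-y)W_\infty^{(2)}(x,y)\,dxdy\ge\int(fW_\infty)\,\bar G_t*(fW_\infty).
\]
(To see this, first convolve $G_t$ with a Gaussian and use Fourier inversion.) As $t\to0$, the right side tends to $\int\chi^2qW_\infty^2$. On the left side, $f(x)f(y)$ can be replaced by $\chi(x)^2q(y)$ with an error $o(1)$.

Now integrate \eqref{limit-submean} against $\chi^2/\int G_t$, apply \eqref{mean-value} to $\chi^2$, and let $t\to0$. We obtain
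\[
	\int W_\infty\,\cL(\chi^2)\le\int\chi^2q\,(W_\infty-W_\infty^2)\le\int\chi^2q\,(1-W_\infty).
\]
Every non-negative test function is a limit of such squares. So $\cL W_\infty\le q(1-W_\infty)$ in the sense of distributions. Convolving with $G_t$ gives
\begin{equation}\label{strict}
	W_\infty\le A+G_t*\big(q(1-W_\infty)\big)\quad\text{almost everywhere.}
\end{equation}

\emph{Step 3: conclusion.} The inequality \eqref{submean} at the point $y_N$ yields $P_t*W_\infty(0)\ge Ae^{-G_t*q(0)}$. Hence the average of $A-W_\infty\ge0$ over $\{t<|x|<2t\}$ tends to zero with $t$. Summing over dyadic annuli, we get $G_t*(A-W_\infty)(0)=o(t^{2\alpha})$.

Since $A>1$, the last term of \eqref{strict} is then negative at the origin for small $t$. That term is continuous, so $W_\infty\le A-c$ almost everywhere near the origin, for some $c>0$. This contradicts the convergence of the averages.
\end{proof}

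\begin{corollary}\label{cor:U}
Fix $k$ and assume that $\sigma(\R^d)\le k$. Then $U\le C_k$ on $\R^d$, and $\limsup U(y_N)\le1$ for every edge sequence.
\end{corollary}
\begin{proof}
Since $h\ge P_r*h-\theta G_r*\mu_\theta$, H\"older's inequality gives
\[
	\log U\le P_r*\log U+\theta G_r*\mu_\theta\le P_r*\log W+Ck\beta r^{-s}+\theta G_r*\mu_\theta.
\]
Take $r=KN^{-1/d}$. By \eqref{regime} and \eqref{scales}, the last two terms are at most $CkK^{-s}+C_Km$. The first claim follows with $K=1$. For the second, use Propositions~\ref{prop:Wegner} and~\ref{prop:upper}, and let $N\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
Fix $k\ge0$, and assume that $N'=N-k$ and $\sigma(\R^d)=k$. Then $U\ge c_k$ on $\R^d$ for large $N$, and $\liminf U(y_N)\ge1$ for every edge sequence.
\end{proposition}
\begin{proof}
Let $y=y_N$ be any sequence of points. Fix $K\ge1$ and put $r=KN^{-1/d}$. Let $\eta$ be a fixed smooth radial probability density, rescaled to have support in $B(0,r)$. Write $\tilde g=\eta*g$ and $\tilde h=\eta*h$, and define
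\[
	M(x)=\Ex\big[e^{(\tilde h(x)-h(y))/2}\big],\qquad F=M/U(y)^{1/2}.
\]
The function $M$ is smooth, with bounded derivatives of all orders. As $|x|\to\infty$, it tends to $M(\infty)=\Ex[e^{-h(y)/2}]$. We will bound $M(y)$ from below and $F(y)$ from above.

\emph{Step 1: second differences.} For $|u|\le r$, let $\Delta_u(v)=\tilde g(v+u)+\tilde g(v-u)-2g(v)$. We have $\tilde g\le Cr^{-s}$. Together with Taylor's formula for $|v|\ge4r$, this gives
\[
	\Delta_u\le Cr^{-s},\qquad|\Delta_u(v)|\le\psi(v):=C|v|^{-s}\min\{1,r^2/|v|^2\}.
\]
Since $s+2>d$, the function $\psi$ is integrable, and $\theta\int\psi\le C\theta r^{2\alpha}\le C_K$. Put $\Psi=\theta\psi*\mu_\theta$. By Proposition~\ref{prop:uniform}, $\Psi\le C_K$, and $\Psi\to0$ along edge sequences.

Taking $u=0$ shows that $|\tilde g-g|\le\psi$. Jensen's inequality and Proposition~\ref{prop:Wegner} then give
\begin{equation}\label{M-lower}
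	M(y)\ge e^{-C\Psi(y)}.
\end{equation}

\emph{Step 2: the differential inequality.} The convexity inequality $\cL e^f\le e^f\cL f$ (see \cite{CC}) follows at once from the integral formula for $\cL$. Since $\cL\tilde h=\beta\eta*(X-n)$, it yields
\[
	\cL M\le\frac\beta2\big(J-(\eta*n)M\big),\qquad J(x)=\Ex\Big[e^{(\tilde h(x)-h(y))/2}\sum_i\eta(x-x_i)\Big].
\]
We apply \eqref{cavity} to $J$. The removed particle contributes at most $C\beta r^{-s}\le CK^{-s}$ to $\tilde h(x)$, and its contribution to $h(y)$ is positive. Also $e^{-\beta g*\sigma}\le1$. Hence
\[
	J(x)\le e^{CK^{-s}}\int\eta(x-x')n(x')\;z\,\Ex'\big[e^{\frac12\tilde h(x)-h(x')-\frac12h(y)}\big]dx'.
\]
For $|x-x'|\le r$, put $u=x-x'$, $x''=x'-u$ and $\Phi=\beta\sum_i(\Delta_u)_+(x'-x_i)$. Then
\[
	\tilde h(x)+\tilde h(x'')-2h(x')=\beta\Delta_u*(X-n)(x')\le\Phi+\Psi(x').
\]
By the Cauchy--Schwarz inequality,
\[
	z\,\Ex'\big[e^{\frac12\tilde h(x)-h(x')-\frac12h(y)}\big]\le e^{\Psi(x')/2}\big(z\,\Ex'[e^{-\tilde h(x'')}]\big)^{1/2}\big(U(y)\,\Ex^y[e^\Phi]\big)^{1/2}.
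\]
Jensen's inequality gives $z\,\Ex'[e^{-\tilde h(x'')}]\le\eta*U(x'')$. To bound $\Ex^y[e^\Phi]$, expand the product over the particles in correlation functions. Proposition~\ref{prop:Wegner} and the bound $\beta\Delta_u\le C$ give
\[
	\Ex^y[e^\Phi]\le\exp\Big(C\int\big(e^{\beta(\Delta_u)_+(x'-v)}-1\big)n(v)\,dv\Big)\le e^{C\Psi(x')}.
\]
Altogether,
\begin{equation}\label{F-inequality}
	\cL F\le a\,(b-F),\qquad a=\frac\theta2\,\eta*\mu_\theta,
\end{equation}
where
\[
	b(x)=\exp\Big(CK^{-s}+C\sup_{B(x,3r)}\Psi\Big)\sup_{B(x,3r)}U^{1/2}.
\]
By Corollary~\ref{cor:U}, $b$ is bounded by a constant $b_*$ depending on $K$ and $k$. Along edge sequences, $\limsup b\le e^{CK^{-s}}$.

\emph{Step 3: a global bound on $F$.} We first control the value at infinity. Let $\hat\Ex$ be $\Ex$ tilted by $e^{-h(y)/2}$. This is the gas in $\cG_N$ with parameters $(N-k,\sigma+\frac12\delta_y)$. The measure $X-n$ has mass $-k$, and $0\le g*\omega\le c_0$, with $g*\omega=c_0$ on $B_0$. Therefore
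\[
	\int\tilde h\,d\omega\ge-\beta c_0\big(k+X(\{|x|\ge R-1\})\big).
\]
By Propositions~\ref{prop:uniform} and~\ref{prop:Wegner} and by \eqref{zeta-lower}, the $\hat\Ex$-expectation of the right side tends to zero. Since $M(x)=M(\infty)\hat\Ex[e^{\tilde h(x)/2}]$, Jensen's inequality gives
\begin{equation}\label{infinity}
	F(\infty)\le(1+o(1))\int F\,d\omega.
\end{equation}

Apply Lemma~\ref{lem:max} to $v=F-b_*$. Part (a), with the radius tending to infinity, gives $F\le\max\{b_*,F(\infty)\}$. Suppose that $F(\infty)>b_*$. Let $B'$ be a fixed closed ball in the interior of $\Sigma$. Since $a\ge c\theta$ near $B'$, part (b) gives $F\le b_*+CF(\infty)/\theta$ on $B'$. By \eqref{infinity},
\[
	F(\infty)\le(1+o(1))\big((1-\omega(B'))F(\infty)+\omega(B')b_*+CF(\infty)/\theta\big).
\]
Thus $F\le2b_*$ on $\R^d$ for large $N$. With $K=1$, this and \eqref{M-lower} prove that $U(y)\ge c_k$.

\emph{Step 4: the bound on $F$ at the edge.} Given $\eps>0$, choose $K$ and then $\tau>0$ so that $b\le1+\eps$ on $\{D<\tau\}$ for large $N$. The functions $v=F-1-\eps$ are uniformly bounded, and $\cL v\le-av$ on $\{D<\tau\}$.

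Let $x\in\Sigma$ with $\ell\le D(x)\le\tau/2$. Since $r/\ell\to0$ by \eqref{scales}, we have $a\ge c\theta D(x)^{1-\alpha}$ on $B(x,D(x)/2)$. So Lemma~\ref{lem:max}(b) gives
\begin{equation}\label{v-inside}
	v(x)\le C_{K,k}\,(\ell/D(x))^{1+\alpha}.
\end{equation}

Let $v_*$ be the supremum of $\limsup v_+(y_N')$ over all edge sequences $(y_N')$. For such a sequence, put $\lambda=(\ell+D(y_N'))^{1/2}$, and let $Y$ have density $P_\lambda(\cdot-y_N')$. By Lemma~\ref{lem:max}(a), $v(y_N')$ is at most the mean of $v_+(Y)$. In probability, $D(Y)\to0$ and $D(Y)/\ell\to\infty$. Moreover, the probability that $Y\in\Sigma$ tends to $1/2$. By \eqref{v-inside}, $\limsup v(y_N')\le v_*/2$. Hence $v_*=0$.

If $(y_N)$ itself is an edge sequence, we conclude that $\limsup F(y_N)\le1+\eps$. By \eqref{M-lower}, $\liminf U(y_N)\ge(1+\eps)^{-2}$. As $\eps$ is arbitrary, the proposition follows.
\end{proof}

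\subsection{Proof of Theorem~\ref{thm:correlations}}

By \eqref{product}, the ratio in part (i) equals $\prod_{j\le k}U_j(y_j)$. Corollary~\ref{cor:U} and Proposition~\ref{prop:lower} apply to each factor, and this proves part (i). Parts (ii) and (iii) follow from the case $k=1$, combined with Proposition~\ref{prop:asymptotics}(iii) and (ii) respectively. \qed

\section{Poisson statistics}

We now deduce Theorem~\ref{thm:Poisson}. For the local statistics we use the same criterion as \cite{NT}, proved in the appendix of \cite{BP}. Point processes converge weakly to a homogeneous Poisson point process with intensity $\varrho$ if
\begin{itemize}
\item[(A)] for each $k$, their $k$th correlation functions converge to $\varrho^k$ at all $k$-tuples of distinct points;
\item[(B)] on each compact set, these functions are bounded by $C^k$, with $C$ independent of $N$ and $k$.
\end{itemize}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:Poisson}(i)}]
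Put $\eps_N=\beta\ell_p^{-s}$. By \eqref{regime} and \eqref{scales}, $\eps_N\le C(N^{1/d}\ell)^{-s}\to0$. We have
\[
	r_N/\ell_p=\eps_N^{1/d}\to0,\qquad\beta r_N^{-s}=\eps_N^{2\alpha/d}\to0.
\]
The first relation and Proposition~\ref{prop:asymptotics}(iii) give $r_N^dn(E_N+r_Ny)\to\varrho_\alpha(t)$, locally uniformly in $y$. The second gives $\beta g(r_N(y-y'))\to0$ for $y\ne y'$. Thus (A) follows from Theorem~\ref{thm:correlations}(i), and (B) follows from Proposition~\ref{prop:Wegner}.
\end{proof}

For the extreme particles, assume that $\theta\ge N^c$, and put
\[
	L_N(x)=\theta\gamma_*\dist(x,\Sigma)^{1+\alpha}-u_N,\qquad t_N=(\log^2N/\theta)^{1/(1+\alpha)}.
\]

\begin{lemma}\label{lem:mass}
The number $u_N$ is well defined and of order $\log N$. Moreover,
\[
	n(\{\dist(\cdot,\Sigma)>t_N\})\to0,\qquad n(\{L_N>u\})\to e^{-u}\quad(u\in\R).
\]
\end{lemma}
\begin{proof}
Let $\Lambda_N(u)$ be the left side of \eqref{centering}. It is the product of $\beta^{-1}\ell^{1-2\alpha}=N\ell^{2-\alpha}$ and a continuous function of $u$ alone, which is $e^{-u(1+o(1))}$ as $u\to\infty$. By \eqref{scales} and the inequality $2\alpha(2-\alpha)<d(1+\alpha)$, we have $N^c\le N\ell^{2-\alpha}\le N$. This proves the claim on $u_N$.

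By Proposition~\ref{prop:uniform} and \eqref{zeta-lower}, the mass of $n$ beyond distance $t_N$ is at most $CN\int(2+|x|)^{-c\log^2N}dx$, which tends to zero.

Let $t$ be the distance to $\Sigma$ at which $L_N=u$. Then $\theta t^{1+\alpha}$ is of order $\log N$. For $t\le v\le t_N$, condition (V3) gives $\theta\zeta(p+v\nu_p)=\theta\gamma(p)v^{1+\alpha}+o(1)$, because $t_N$ decays like a power of $N$. The Jacobian of the normal coordinates is $1+o(1)$. By Proposition~\ref{prop:asymptotics}(ii) and Lemma~\ref{lem:ratio},
\begin{align*}
	n(\{t<\dist(\cdot,\Sigma)\le t_N\})
	&\sim Ne^{(1-\alpha)\pi\cot\pi\alpha}\int_{\partial\Sigma}\kappa(p)\int_t^{t_N}v^{1-\alpha}e^{-\theta\gamma(p)v^{1+\alpha}}dv\,dp\\
	&\sim\frac{A_\alpha}\beta\,t^{1-2\alpha}\int_{\partial\Sigma}e^{-\theta\gamma(p)t^{1+\alpha}}dp=\Lambda_N(u_N+u).
\end{align*}
Under the probability measure proportional to $e^{-u_N\gamma(p)/\gamma_*}dp$, the function $\gamma$ converges in probability to $\gamma_*$. Hence $\Lambda_N(u_N+u)=\Lambda_N(u_N+u)/\Lambda_N(u_N)\to e^{-u}$.
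\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:Poisson}(ii)}]
By Lemma~\ref{lem:mass} and Proposition~\ref{prop:Wegner}, the expected number of particles beyond distance $t_N$ tends to zero, so we may discard them. Let $I\subset\R$ be a finite union of intervals which is bounded below, and put
\[
	\Omega_N=\{x:\ L_N(x)\in I,\ \dist(x,\Sigma)\le t_N\}.
\]
Then $n(\Omega_N)\to\int_Ie^{-u}du$, and $D\le t_N$ on $\Omega_N$. By Theorem~\ref{thm:correlations}(i), the $k$th factorial moment of the number of particles in $\Omega_N$ is
\[
	(1+o(1))\int_{\Omega_N^k}e^{-\beta\sum_{i<j}g(y_i-y_j)}\prod_{j=1}^kn(y_j)\,dy_j.
\]
If $|y_i-y_j|\ge KN^{-1/d}$, then $\beta g(y_i-y_j)\le CK^{-s}$. On the other hand, uniformly in $y$,
\[
	n\big(\Omega_N\cap B(y,KN^{-1/d})\big)\le CK^d\sup_{\Omega_N}\mu_\theta\to0.
\]
Letting $N\to\infty$ and then $K\to\infty$, we see that the factorial moment tends to $(\int_Ie^{-u}du)^k$.

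The number of points $L_N(x_i)$ in $I$ thus converges in law to a Poisson variable with parameter $\int_Ie^{-u}du$, and its mean converges as well. Convergence of the means and of the void probabilities on finite unions of intervals implies weak convergence to the Poisson point process, by Kallenberg's theorem \cite{Kallenberg}. The Gumbel law is the case $I=(u,\infty)$.
\end{proof}

A final remark records the limits of the method.

\begin{remark}
\begin{itemize}
\item[(i)] The condition $s>d-2$ is essential here. It makes $\mu_V$ vanish on $\partial\Sigma$, so that the edge is weakly coupled, and it makes the kernel $\psi$ integrable. We prove nothing for $s\le d-2$.
\item[(ii)] The coupling at the edge, $\beta\ell^{-s}$, remains small in a range where $\beta N^{s/d}\to\infty$. We expect Poisson statistics there too. Our proof does not cover that range, because it uses uniform bounds on $U$ in the bulk.
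\end{itemize}
\end{remark}

\end{document}
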